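\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{teorema}{Theorem}

\begin{document}

\title[The ergodic decomposition of infinite Pickrell measures]{A Short Proof of the Ergodic Decomposition of Infinite Pickrell Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a series of three papers, Bufetov identified the ergodic decomposition measure of an infinite Pickrell measure with the infinite Bessel point process. We give a short proof of his theorem for all real values of the parameter. One integration by parts in a Jacobi ensemble with a wall shows both that no mass is lost in the scaling limit and that the Gaussian parameter vanishes. The limit is then identified by inverting one Gram operator.
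\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Informal outline of the proof}
Let $s\in\R$. Under the Pickrell measure $\mu^{(s)}$ on infinite complex matrices, a large $n\times n$ corner has distribution
\begin{equation}\label{pickrell}
\const_{n,s}\det(1+z^*z)^{-2n-s}\,dz.
\end{equation}
The total mass is infinite when $s\le-1$. The ergodic components of $\mu^{(s)}$ under left and right unitary multiplication are labelled by the limits $x_1\ge x_2\ge\dots$ of the rescaled eigenvalues of $z^*z$ and by the limit $\gamma$ of its rescaled trace. Bufetov's theorem says that the \emph{Gaussian parameter} $\gamma-\sum x_k$ vanishes and that the points $y_k=4/x_k$ form the infinite Bessel point process.

That process is defined by its restrictions to configurations lying to the right of a wall $a>0$. We put the same wall in the finite-dimensional ensembles, which makes them probability measures, and argue in three steps.
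\begin{enumerate}
\item \emph{A bound on the Stieltjes transform.} Integration by parts bounds the mean of $\sum(y_k+u)^{-1}$ uniformly in $n$. Letting $u\to\infty$ removes the Gaussian parameter.
\item \emph{No loss of mass.} At $u=0$ the same inequality bounds the mean square of every matrix entry. The events on which we condition therefore lie, up to a uniformly small error, in one set of finite measure, where bounded convergence applies.
\item \emph{Identification of the limit.} The correlation operator of the conditioned ensemble has the form $T_nS_n^{-1}T_n^*$, and each factor converges.
\end{enumerate}

\subsection{Historical remarks}
The measures \eqref{pickrell} come from Pickrell's paper \cite{P87}. Borodin and Olshanski \cite{BO} found the ergodic decomposition of their finite Hermitian analogues to be determinantal and asked what happens for infinite measures. Bufetov showed that the decomposition exists and has finite components \cite{Bdec,Bfin}, and then computed it in \cite{I,II,III}. Explicit kernels were obtained by Bufetov and Qiu \cite{BQ}. The Hua--Pickrell and inverse Wishart measures were treated by Qiu \cite{Q} and Assiotis \cite{A}.

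The only earlier proof known to us is that of \cite{I,II,III}. It develops a general theory of infinite determinantal measures and multiplies them by $\exp(-\beta\sum x_k)$. The Gaussian parameter is removed by estimates on Jacobi polynomials, uniform in the degree, combined with tightness criteria in a space of measures on measures. The passage to the limit uses asymptotics of Harish-Chandra--Itzykson--Zuber integrals. None of this is needed below, and no statement of \cite{I,II,III} is used.

Several ideas are borrowed. Approximation by radial parts, and the control of the Gaussian parameter by a uniform first-moment bound, are due to Borodin and Olshanski \cite{BO}. Writing the relevant space of polynomials as a finite-rank extension of a classical Jacobi space is Bufetov's idea, and our formula \eqref{gram} is a bordered version of his formula for induced projections \cite[Section 2.2]{I}. The use of analyticity in Lemma \ref{unique} is attributed in \cite{I} to Qiu. The identity behind Lemma \ref{loop} is a loop equation, a standard tool for random matrices \cite{Ao,J,FRW}. What appears to be new is its application to this problem, together with the symmetry argument of Proposition \ref{mass}.

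\subsection{Organization of the paper}
The rest of the Introduction contains the definitions and the statement. Section \ref{sec-wall} carries out the first two steps, Section \ref{sec-gram} the third, and Section \ref{sec-proof} combines them. We take as known the classification of ergodic measures and the existence of the decomposition, both of which are needed to state the theorem. The classical facts we use about Bessel functions, Jacobi polynomials and determinantal processes are in the two appendices.

\subsection{The infinite Bessel point process}\label{sec-bessel}
We write $L_2$ for $L_2(0,\infty)$. All our kernels are real, so we use real scalars. For $s>-1$ put $m=0$. For $s\le-1$ let $m$ be the integer such that $s+2m\in(-1,1]$. In both cases set $\nu=s+2m$. The Bessel kernel
\[
K(y,y')=\frac14\int_0^1J_\nu(\sqrt{\tau y})\,J_\nu(\sqrt{\tau y'})\,d\tau
\]
defines an orthogonal projection $K$ in $L_2$; denote its range by $L$. Set
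\[
H=L+\Span(v_1,\dots,v_m),\qquad v_j(y)=y^{\nu/2-j}\quad(2\le j\le m),
\]
where $v_1$ is either of the functions
\begin{equation}\label{v1}
y^{\nu/2-1}\quad(\text{allowed if }\nu\ne1),\qquad
\frac{J_{\nu-1}(\sqrt y)}{\sqrt y}\quad(\text{allowed if }\nu\neq0).
\end{equation}
For $a>0$ let $\Pi^a$ be the orthogonal projection onto $\chi_{(a,\infty)}H$. Let $\Prob_{\Pi^a}$ be the corresponding determinantal measure, and let $\Conf_a$ be the set of configurations on $(0,\infty)$ contained in $(a,\infty)$.

For $s>-1$ put $\tilde\B^{(s)}=\Prob_K$. For $s\le-1$, the \emph{infinite Bessel point process} $\tilde\B^{(s)}$ is the measure carried by $\bigcup_{a>0}\Conf_a$ such that
\begin{equation}\label{defB}
0<\tilde\B^{(s)}(\Conf_a)<\infty,\qquad
\frac{\tilde\B^{(s)}|_{\Conf_a}}{\tilde\B^{(s)}(\Conf_a)}=\Prob_{\Pi^a}\qquad\text{for all }a>0.
\end{equation}
The sets $\Conf_a$ are nested, so there is at most one such measure up to a constant factor. Our proof will show that $\Pi^a$ is well defined and locally of trace class and that $\tilde\B^{(s)}$ exists. Finally, $\B^{(s)}$ is the image of $\tilde\B^{(s)}$ under $x=4/y$.

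{\bf Remark.} Both forms of $v_1$ appear in \cite[Section 1.4]{I}. When both are allowed they give the same $\Pi^a$, since Proposition \ref{proj} applies to each. For $\nu=0$ the first form must be used, because $J_{-1}(\sqrt y)/\sqrt y=-\frac12\int_0^1J_0(\sqrt{\tau y})\,d\tau$ already belongs to $L$.

\subsection{Pickrell measures and ergodic measures}
For $z\in\Mat(\mathbb N,\C)$ let $z^{(n)}$ be its upper left $n\times n$ corner. Let $\lambda_1^{(n)}\ge\dots\ge\lambda_n^{(n)}$ be the eigenvalues of $(z^{(n)})^*z^{(n)}$, and put
\[
\gamma^{(n)}=\frac1{n^2}\sum_{k\le n}\lambda^{(n)}_k=\frac1{n^2}\sum_{i,j\le n}|z_{ij}|^2 .
\]
The Pickrell measure $\mu^{(s)}$ is the measure under which $z^{(n)}$ has distribution \eqref{pickrell}, with a finite positive constant, whenever $n+s>0$. For $s>-1$ it is normalized to be a probability measure. For $s\le-1$ it is defined up to a constant factor. It is invariant under $U(\infty)\times U(\infty)$. Put
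\begin{align*}
\Omega_P&=\Bigl\{\omega=(\gamma,x):\ x_1\ge x_2\ge\dots\ge0,\ \ \sum x_k\le\gamma<\infty\Bigr\},\\
\Omega_P^0&=\Bigl\{\omega\in\Omega_P:\ x_k>0\text{ for all }k,\ \ \sum x_k=\gamma\Bigr\}.
\end{align*}

\begin{teorema}
\begin{enumerate}
\item \textup{(\cite{P90,OV,R})} The ergodic $U(\infty)\times U(\infty)$-invariant probability measures $\eta_\omega$ are parametrized by $\omega=(\gamma,x)\in\Omega_P$, in such a way that $\eta_\omega$-almost surely
\begin{equation}\label{limits}
\gamma^{(n)}\to\gamma,\qquad \lambda_k^{(n)}/n^2\to x_k\quad\text{for every }k.
\end{equation}
\item \textup{(\cite{Bdec,Bfin})} There is a unique sigma-finite Borel measure $\overline\mu^{(s)}$ on $\Omega_P$ such that $\mu^{(s)}=\int\eta_\omega\,d\overline\mu^{(s)}(\omega)$.
\end{enumerate}
\end{teorema}

It follows that the limits \eqref{limits} exist $\mu^{(s)}$-almost everywhere and that $\overline\mu^{(s)}$ is their joint distribution. From now on $\gamma$ and $x_k$ are regarded as functions of $z$.

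\subsection{Formulation of the main result}
Let $\conf(\omega)$ be the configuration of the nonzero $x_k$, counted with multiplicity. The map $\conf$ is injective on $\Omega_P^0$.

\begin{theorem}[Bufetov, {\cite[Theorem 1.11]{I}}]\label{main}
For every $s\in\R$,
\begin{enumerate}
\item $\overline\mu^{(s)}(\Omega_P\setminus\Omega_P^0)=0$;
\item the map $\conf$ identifies $\overline\mu^{(s)}$ with $\B^{(s)}$.
\end{enumerate}
\end{theorem}

\subsection{The radial part of the Pickrell measure}
Fix $s$ and write $\mu=\mu^{(s)}$. Put
\[
N=4n^2,\qquad y_k^{(n)}=\frac{N}{1+\lambda_k^{(n)}},\qquad y_k=\frac4{x_k}\in(0,\infty].
\]
These sequences are nondecreasing in $k$, and $y_k^{(n)}\to y_k$ almost everywhere. For $a>0$ introduce the sets
\[
A_n^a=\{z:y_1^{(n)}>a\},\qquad A^a=\{z:y_1>a\}.
\]
We always assume that $n+s>0$, $n>m$ and $N>a$.

Under Lebesgue measure $dz$, the eigenvalues of $z^*z$ have distribution $\const\cdot\prod_{i<j}(\lambda_i-\lambda_j)^2d\lambda$. Substitute $\lambda_i=N/t_i-1$ in \eqref{pickrell}. The variable $t_i$ acquires the exponent $(2n+s)-2(n-1)-2=s$. Hence $0<\mu(A_n^a)<\infty$, and under the conditional probability $\mu(\,\cdot\mid A_n^a)$ the points $y_k^{(n)}$, taken in random order, have density
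\begin{equation}\label{ens}
\rho(t)=\const\cdot\prod_{i<j}(t_i-t_j)^2\prod_{i=1}^nt_i^s,\qquad t\in(a,N)^n.
\end{equation}
We write $\E_n$ for expectation under this conditional probability. The density \eqref{ens} is an orthogonal polynomial ensemble. Thus the configuration $Y^{(n)}=\{y_1^{(n)},\dots,y_n^{(n)}\}$ has conditional law $\Prob_{\Pi_n^a}$, where $\Pi_n^a$ is the orthogonal projection onto
\[
H_n^a=\bigl\{\chi_{(a,N)}(y)\,y^{s/2}p(y):\ p\text{ a polynomial},\ \deg p<n\bigr\}.
\]
For $s>-1$ all this remains true with $a=0$, in which case there is no conditioning.

\section{The Jacobi ensemble with a wall}\label{sec-wall}
Throughout this section $a>0$. For $u\ge0$ put
\[
G_n(u)=\sum_{k=1}^n\frac1{y_k^{(n)}+u},\qquad\text{so that}\qquad 4G_n(0)=\gamma^{(n)}+\frac1n .
\]

\subsection{The loop equation}
\begin{lemma}\label{loop}
For all $u\ge0$ we have
\[
\E_nG_n(u)\le\frac1{2\sqrt{a+u}}+\frac{|s|}{a+u}.
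\]
\end{lemma}

\begin{proof}
Put $b=(a+u)(N+u)$ and
\[
\phi(t)=\frac{(t-a)(N-t)}{t+u}=\const-t-\frac b{t+u}.
\]
Since $\phi$ vanishes at $a$ and at $N$, the integral of $\sum_i\partial_i(\phi(t_i)\rho)$ over the cube is zero. In other words,
\[
\int\Biggl(\sum_i\phi'(t_i)+\sum_{i\ne j}\frac{\phi(t_i)-\phi(t_j)}{t_i-t_j}+s\sum_i\frac{\phi(t_i)}{t_i}\Biggr)\rho\,dt=0.
\]
The divided difference of $\phi$ equals $-1+b(t_i+u)^{-1}(t_j+u)^{-1}$, and the same expression with $j=i$ gives $\phi'(t_i)$. The first two sums therefore add up to $bG_n(u)^2-n^2$. Moreover, $0\le\phi(t)/t\le N/(t+u)$ on $[a,N]$. Consequently
\[
b\,\E_n\bigl[G_n(u)^2\bigr]\le n^2+|s|N\,\E_nG_n(u).
\]
As $b\ge(a+u)N$ and $N=4n^2$, the number $q=\E_nG_n(u)$ satisfies $(a+u)q^2\le\frac14+|s|q$. This implies the claim.
\end{proof}

\subsection{No loss of mass}
\begin{proposition}\label{mass}
We have $\sup_n\mu(A_n^a)<\infty$ and $\mu(A^a)<\infty$. If, in addition, $\mu(y_1=a)=0$, then $\mu(A_n^a\,\triangle\,A^a)\to0$.
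\end{proposition}

\begin{proof}
Fix a natural number $r>-s$. The set $D_M=\{\gamma^{(r)}\le M\}$ confines the $r\times r$ corner to a compact set, so $\mu(D_M)<\infty$.

Let $n\ge r$. Permutations of the first $n$ rows and of the first $n$ columns preserve both $\mu$ and $A_n^a$. Hence $\E_n|z_{ij}|^2$ is the same for all $i,j\le n$, and Lemma \ref{loop} gives
\[
\E_n\gamma^{(r)}=\E_n\gamma^{(n)}\le4\,\E_nG_n(0)\le C,
\]
with $C$ depending only on $a$ and $s$. By Markov's inequality,
\[
\mu(A_n^a\setminus D_M)\le\frac CM\,\mu(A_n^a).
\]
The choice $M=2C$ yields $\mu(A_n^a)\le C'$, where $C'=2\mu(D_{2C})$. It follows that $\mu(A_n^a\setminus D_M)\le CC'/M$ for all $M$. Almost every point of $A^a$ lies in $A_n^a$ for all large $n$, so by Fatou's lemma both bounds also hold for $A^a$.

If $\mu(y_1=a)=0$, then $\chi_{A_n^a}\to\chi_{A^a}$ almost everywhere. Bounded convergence on $D_M$ gives $\limsup\mu(A_n^a\triangle A^a)\le2CC'/M$, and $M$ is arbitrary.
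\end{proof}

\subsection{Vanishing of the Gaussian parameter}
\begin{proposition}\label{gauss}
The function $\tilde\gamma=\gamma-\sum_kx_k$ vanishes $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
Fix $u>0$ and $l\in\mathbb N$. Since $y_k^{(n)}\ge y_l^{(n)}$ for $k>l$, we have
\[
4G_n(u)\ge\frac1{1+u/y_l^{(n)}}\sum_{k>l}\frac4{y_k^{(n)}}
\ \xrightarrow[n\to\infty]{}\ \frac{\gamma-x_1-\dots-x_l}{1+ux_l/4}.
\]
Letting $l\to\infty$, we get $\liminf_n4G_n(u)\ge\tilde\gamma$ almost everywhere. By Fatou's lemma and Lemma \ref{loop},
\[
\int_{A^a}\tilde\gamma\,d\mu\le\liminf_n\int_{A_n^a}4G_n(u)\,d\mu
\le\Bigl(\frac2{\sqrt{a+u}}+\frac{4|s|}{a+u}\Bigr)\sup_n\mu(A_n^a).
\]
The supremum is finite by Proposition \ref{mass}, so the right side tends to zero as $u\to\infty$. Thus the nonnegative function $\tilde\gamma$ vanishes almost everywhere on $A^a$. These sets exhaust the space as $a\to0$.
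\end{proof}

\section{Convergence of the projections}\label{sec-gram}

\subsection{Unique extension}
\begin{lemma}\label{unique}
If $\xi\in\R^m$, $f\in L$ and $\sum\xi_jv_j+f$ vanishes almost everywhere on an interval, then $\xi=0$ and $f=0$.
\end{lemma}

\begin{proof}
By \eqref{range}, the function $y^{-\nu/2}f$ is entire. The function $y^{-\nu/2}v_j$ is holomorphic in $\C\setminus\{0\}$ and has a pole of order exactly $j$ at zero. For the second form in \eqref{v1} the residue is $2^{1-\nu}/\Gamma(\nu)$, which is nonzero as $\nu\ne0$. By the identity theorem, $y^{-\nu/2}(\sum\xi_jv_j+f)$ vanishes identically. Comparing poles gives $\xi=0$, and then $f=0$.
\end{proof}

\subsection{The Gram operator}
Let $K_n$ be the orthogonal projection onto the classical Jacobi space
\[
L_n=\bigl\{\chi_{(0,N)}(y)\,y^{\nu/2}p(y):\ \deg p<n-m\bigr\}\subset L_2 .
\]
By Proposition \ref{classical}, $K_n\to K$ strongly, $K_n(\cdot,y)\to K(\cdot,y)$ in $L_2$ for every $y>0$, and $\chi_{(0,M)}K_n\to\chi_{(0,M)}K$ in the Hilbert--Schmidt norm for every $M$.

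\begin{proposition}\label{proj}
Let $a>0$, or let $a=0$ and $s>-1$. Then $\chi_{(a,\infty)}H$ is a closed subspace of $L_2$, and for every $M>0$
\[
\chi_{(0,M)}\Pi_n^a\chi_{(0,M)}\to\chi_{(0,M)}\Pi^a\chi_{(0,M)}\quad\text{in the trace norm.}
\]
In particular, $\Pi^a$ is locally of trace class.
\end{proposition}

\begin{proof}
Write $\chi=\chi_{(a,\infty)}$ and $w_j=\chi v_j$. Since $y^{\nu/2}=y^{s/2}y^m$, we have $\chi L_n\subset H_n^a$.

\emph{Step 1: each $w_j$ is the limit in $L_2$ of functions $w_{j,n}\in H_n^a$.} If $v_j=y^{\nu/2-j}$, then $\nu-2j<-1$, so $w_j\in L_2$, and we take $w_{j,n}=\chi_{(a,N)}v_j$. If $v_1$ has the second form in \eqref{v1}, choose $c>0$ with $J_{\nu-1}(\sqrt c)=0$. Then $J_\nu(\sqrt c)\ne0$, and \eqref{lommel} gives
\[
v_1(y)=-\frac2{J_\nu(\sqrt c)}\Bigl(1-\frac cy\Bigr)K(y,c).
\]
Define $w_{1,n}$ by replacing $K$ with $K_n$ in this expression and multiplying by $\chi$. The result lies in $H_n^a$. It converges to $w_1$ because $1-c/y$ is bounded on $(a,\infty)$.

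\emph{Step 2: the Gram operators converge.} On the Hilbert space $\R^m\oplus L_2$ define
\[
T(\xi,f)=\sum_j\xi_jw_j+\chi Kf,\qquad Q(\xi,f)=(0,f-Kf),\qquad S=T^*T+Q.
\]
The range of $T$ is $\chi H$. Define $T_n,Q_n,S_n$ in the same way from $w_{j,n}$ and $K_n$. In block form,
\[
S=\begin{pmatrix}\bigl(\langle w_i,w_j\rangle\bigr)&W^*\\[2pt] W&1-K\chi_{(0,a)}K\end{pmatrix},
\qquad W\xi=\sum_j\xi_jKw_j,
\]
and likewise for $S_n$. We have $K_nw_{j,n}\to Kw_j$ in $L_2$, and $\chi_{(0,a)}K_n\to\chi_{(0,a)}K$ in the Hilbert--Schmidt norm. Hence $S_n\to S$ in the operator norm, and $S-1$ is compact.

If $S(\xi,f)=0$, then $\|T(\xi,f)\|^2+\|f-Kf\|^2=0$, and Lemma \ref{unique} gives $(\xi,f)=0$. By the Fredholm alternative, $S$ is invertible. Therefore $S_n$ is invertible for large $n$, and $S_n^{-1}\to S^{-1}$ in norm.

\emph{Step 3: a formula for the projections.} From $TQ=0$ we get $SQ=Q$. Thus $S^{-1}T^*T=1-Q$ and $(TS^{-1}T^*)T=T$. So the self-adjoint operator $TS^{-1}T^*$ maps into the range of $T$ and is the identity on that range. It follows that the range is closed and that this operator is the orthogonal projection onto it.

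The same argument applies to $T_n$ for large $n$. Since $S_n$ is invertible, $T_n$ is injective on the $n$-dimensional space $\ker Q_n=\R^m\oplus L_n$. Its range is contained in the $n$-dimensional space $H_n^a$, and so equals it. We have shown that
\begin{equation}\label{gram}
\Pi^a=TS^{-1}T^*,\qquad\Pi_n^a=T_nS_n^{-1}T_n^*.
\end{equation}
Finally, $\chi_{(0,M)}T_n\to\chi_{(0,M)}T$ in the Hilbert--Schmidt norm, by Step 1 and Proposition \ref{classical}. Together with \eqref{gram} and $S_n^{-1}\to S^{-1}$, this gives convergence in the trace norm.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
Let $Y$ be the configuration of the finite points $y_k$. It is locally finite because $x_k\to0$, and $A^a=\{Y\in\Conf_a\}$. The second claim of the theorem says that the distribution of $Y$ under $\mu$ is $\tilde\B^{(s)}$.

\subsection{Passage to the limit}
Call $a>0$ \emph{regular} if $\mu(A^a)>0$ and $\mu(y_1=a)=0$. The sets $A^a$ have finite measure and exhaust the space, so all but countably many sufficiently small $a$ are regular.

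Let $g:(0,\infty)\to[0,1]$ be continuous and equal to $1$ outside a compact set, and put $\Psi_g(Y)=\prod_{y\in Y}g(y)$. For almost every $z$ there is an $l$ such that $y_l$ lies to the right of this compact set. The same then holds for all $y_k^{(n)}$ with $k\ge l$ once $n$ is large. Hence $\Psi_g(Y^{(n)})\to\Psi_g(Y)$ almost everywhere.

For regular $a$, Proposition \ref{mass} and bounded convergence give
\[
\frac1{\mu(A^a)}\int_{A^a}\Psi_g(Y)\,d\mu=\lim_n\E_n\Psi_g(Y^{(n)})
=\lim_n\int\Psi_g\,d\Prob_{\Pi_n^a}=\int\Psi_g\,d\Prob_{\Pi^a}.
\]
The last equality follows from \eqref{det} and Proposition \ref{proj}, since the Fredholm determinant is continuous in the trace norm. These integrals determine the law. Therefore
\begin{equation}\label{law}
\text{under }\mu(\,\cdot\mid A^a),\text{ the configuration }Y\text{ has law }\Prob_{\Pi^a}.
\end{equation}

If $s>-1$, then $\mu$ is a probability measure, and the same computation with $a=0$ needs only bounded convergence. It shows that $Y$ has law $\Prob_{\Pi^0}=\Prob_K$. This proves the second claim for $s>-1$.

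\subsection{Every wall is regular}
Given $a'>0$, choose a regular $a<a'$. Under $\Prob_{\Pi^a}$ there is almost surely no particle at $a'$, so $\mu(y_1=a')=0$. With $B=(a,a']$, relations \eqref{law} and \eqref{det} give
\[
\mu(A^{a'})=\mu(A^a)\det(1-\chi_B\Pi^a\chi_B).
\]
If this determinant vanished, there would be an $f\ne0$ with $\chi_B\Pi^a\chi_Bf=f$. Such an $f$ is supported in $B$ and satisfies $\|\Pi^af\|=\|f\|$, so it belongs to $\chi_{(a,\infty)}H$. This contradicts Lemma \ref{unique}.

Thus every $a'>0$ is regular, and the distribution of $Y$ satisfies \eqref{defB}. It is carried by $\bigcup_a\Conf_a$ because $y_1>0$. This proves the second claim for $s\le-1$, and also the existence of $\tilde\B^{(s)}$.

\subsection{The support of the decomposing measure}
By Lemma \ref{unique}, the projection $\Pi^a$ has infinite rank. For $B=(a,M)$, formula \eqref{det} gives
\[
\int2^{-\#(Y\cap B)}\,d\Prob_{\Pi^a}=\det\bigl(1-\tfrac12\chi_B\Pi^a\chi_B\bigr)
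\le\exp\bigl(-\tfrac12\tr\chi_B\Pi^a\chi_B\bigr),
\]
and the right side tends to zero as $M\to\infty$. By \eqref{law}, the configuration $Y$ is infinite almost everywhere. In other words, $x_k>0$ for all $k$. Together with Proposition \ref{gauss}, this proves the first claim and completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Jacobi polynomials and the Bessel kernel}
Let $\nu>-1$. The Hankel transform with kernel $\frac12J_\nu(\sqrt{\tau y})$ is a self-adjoint unitary operator in $L_2$, and $K$ is the conjugate of $\chi_{(0,1)}$ by this operator. The function $F(\zeta)=\zeta^{-\nu/2}J_\nu(\sqrt\zeta)$ is entire, and every $f\in L$ has the form
\begin{equation}\label{range}
f(y)=y^{\nu/2}\int_0^1h(\tau)\,\tau^{\nu/2}F(\tau y)\,d\tau,\qquad h\in L_2(0,1).
\end{equation}
Lommel's integral gives
\begin{equation}\label{lommel}
K(y,y')=\frac{J_\nu(\sqrt y)\sqrt{y'}J_{\nu-1}(\sqrt{y'})-\sqrt yJ_{\nu-1}(\sqrt y)J_\nu(\sqrt{y'})}{2(y-y')}.
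\end{equation}
The function $J_{\nu-1}$ has positive zeros, and none of them is a zero of $J_\nu$. For these facts see \cite{W,TW}.

The next proposition is the classical hard-edge limit in the form we need.

\begin{proposition}\label{classical}
As $n\to\infty$, we have $K_n(\cdot,y)\to K(\cdot,y)$ in $L_2$ for every $y>0$, and $\chi_{(0,M)}K_n\to\chi_{(0,M)}K$ in the Hilbert--Schmidt norm for every $M>0$. Moreover, $K_n\to K$ strongly.
\end{proposition}

\begin{proof}
Let $P_l=P_l^{(\nu,0)}$ be the Jacobi polynomials. For $y,y'<N$,
\[
\frac{K_n(y,y')}{(yy')^{\nu/2}}=\frac1{N^{\nu+1}}\sum_{l=0}^{n-m-1}(2l+\nu+1)\,
P_l\Bigl(1-\frac y{2n^2}\Bigr)P_l\Bigl(1-\frac{y'}{2n^2}\Bigr).
\]
The Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} states that
\[
(2l)^{-\nu}P_l\Bigl(1-\frac{\zeta}{2l^2}\Bigr)\to F(\zeta)\qquad(l\to\infty)
\]
uniformly on bounded sets. So for $y,y'\le M$ the $l$-th term above equals
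\[
\frac1{2n}\Bigl(\frac ln\Bigr)^{2\nu+1}\Bigl(F\bigl(l^2y/n^2\bigr)F\bigl(l^2y'/n^2\bigr)+o(1)\Bigr),
\]
where $o(1)\to0$ as $l\to\infty$, uniformly in $n>l$ and in $y,y'$. Any fixed number of initial terms contributes $O(n^{-2\nu-2})$. Since $2\nu+1>-1$, these Riemann sums converge uniformly on $(0,M]^2$ to
\[
\frac12\int_0^1t^{2\nu+1}F(t^2y)F(t^2y')\,dt=\frac{K(y,y')}{(yy')^{\nu/2}}.
\]
In particular, $K_n(\cdot,y)\to K(\cdot,y)$ pointwise. The squared norms $K_n(y,y)$ converge to $K(y,y)$, so the convergence holds in $L_2$. For $y\le M$ these squared norms are at most $\const\cdot y^\nu$. Dominated convergence now gives
\[
\int_0^M\|K_n(\cdot,y)-K(\cdot,y)\|^2\,dy\to0,
\]
which is the second claim. Taking adjoints, we get $K_nf\to Kf$ for $f$ with bounded support, and hence for all $f\in L_2$.
\end{proof}

\section{Determinantal point processes}
A configuration on $(0,\infty)$ is a collection of points, counted with multiplicity, with finitely many in each compact set. A probability measure on configurations is determined by the integrals of the functionals $\Psi_g$, where $g:(0,\infty)\to[0,1]$ is continuous and equals $1$ outside a compact set \cite{DVJ}.

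Let $\Pi$ be an orthogonal projection in $L_2$ that is locally of trace class, meaning that $\chi_B\Pi\chi_B$ is of trace class for every relatively compact Borel set $B\subset(0,\infty)$. By the Macchi--Soshnikov theorem \cite{So}, there is a unique probability measure $\Prob_\Pi$ such that
\begin{equation}\label{det}
\int\Psi_g\,d\Prob_\Pi=\det\bigl(1+(g-1)\chi_B\Pi\chi_B\bigr)
\end{equation}
for all such $B$ and all bounded Borel $g$ equal to $1$ outside $B$. Taking $g$ to be $0$ at one point and $1$ elsewhere shows that a given point is almost surely unoccupied.

Let $w$ be a positive integrable weight on a bounded interval. The probability density proportional to $\prod_{i<j}(t_i-t_j)^2\prod_{i\le n}w(t_i)$ defines the process $\Prob_\Pi$, where $\Pi$ is the orthogonal projection onto $\{\sqrt w\,p:\deg p<n\}$; see \cite{So}.

\end{document}
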